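\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\,\mathrm d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Ss}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathcal B}
\newcommand{\ov}{\overline}

\begin{document}

\title[Transport noise and small adiabatic exponents]{Compressible Navier--Stokes system with space-dependent transport noise for $\gamma>9/8$}
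\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic Navier--Stokes system with pressure $a\vr^\gamma$ and space-dependent solenoidal transport noise, on the torus or in a bounded domain with no-slip boundary conditions. In three dimensions we construct martingale solutions for Stratonovich noise whenever $\gamma>9/8$. So far this was known on the torus for $\gamma>3/2$. For a geometric $\pp$-rough path with $2\le\pp<3$ we obtain weak solutions if $\gamma>\frac{15}{8}-\frac{3}{2\pp}$, and if $\gamma>9/8$ when the noise is constant in space. In two dimensions every $\gamma>1$ is admitted. The results follow from a pathwise estimate with convex test functions, in which each spatial scale sees the noise averaged over a matching time scale.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 76N10, 35Q35}
\keywords{Compressible fluids, transport noise, rough paths, compensated integrability}

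\maketitle

\section{Introduction}

Transport noise describes the action of unresolved scales on a fluid through a random component of the velocity that carries the particles, see \cite{Holm,MiRo}. If this component is solenoidal, it does no work and the energy can be estimated path by path. For viscous compressible fluids, the existence theory was initiated by Breit, Feireisl, Hofmanov\'a and Zatorska \cite{BFHZ}. They treated rough and Stratonovich noise on the torus for \emph{constant} vector fields, and noted that the Dirichlet problem would require fields depending on the position. Breit, Feireisl, Hofmanov\'a and Mucha \cite{BFHM} then allowed such fields in the periodic Stratonovich case. Related problems with moving boundaries are studied in \cite{CG,DHZ}.

Both \cite{BFHZ} and \cite{BFHM} need the adiabatic exponent to satisfy $\gamma>N/2$, the threshold of the classical deterministic theory \cite{FNP,Li}. For $N=3$ this excludes air, where $\gamma=7/5$. In the absence of noise the threshold has very recently been lowered to $4/3$ on the torus by Hong, Peng and Zhu \cite{HPZ}, and to $9/8$ on $\R^3$ by Liu and Zhang \cite{LZ}.

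The aim of this paper is to reach the exponent $9/8$ in the presence of space-dependent Brownian transport noise, with or without a boundary. The density $\vr$ and the velocity $u$ solve
\begin{align}
\D\vr+\Div(\vr u)\D t&=\sum_{k=1}^K\Div(\vr Q_k)\circ\D W_k,\label{p1}\\
\D(\vr u)+\Div(\vr u\otimes u)\D t+\nabla p(\vr)\D t&=\Div\Ss(\nabla u)\D t+\sum_{k=1}^K\Div(\vr u\otimes Q_k)\circ\D W_k\label{p2}
\end{align}
in $(0,T)\times D$, where
\[
p(\vr)=a\vr^\gamma,\quad \Ss(\nabla u)=\mu(\nabla u+\nabla u^\top)+\lambda\Div u\,\I,\qquad a,\mu>0,\quad\lambda+\tfrac2N\mu\ge0 .
\]
We let $N\in\{2,3\}$. Either $D=\mathbb T^N$, or $D\subset\R^N$ is a smooth bounded domain and $u|_{\partial D}=0$. Accordingly, $X$ stands for $W^{1,2}(\mathbb T^N;\R^N)$ or $W^{1,2}_0(D;\R^N)$. Throughout we assume
\begin{gather}
Q_k\in C^\infty(\ov D;\R^N),\qquad \Div Q_k=0,\qquad Q_k\text{ is tangent to }\partial D,\label{Q}\\
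0\le\vr_0\in L^\gamma(D),\qquad\int_D\vr_0>0,\qquad |q_0|^2/\vr_0\in L^1(D),\label{data}
\end{gather}
where $(\vr_0,q_0)$ are the initial density and momentum. For $\pp\in[2,\infty]$ put
\[
\gamma_*(\pp)=1\quad\text{if }N=2,\qquad\qquad \gamma_*(\pp)=\min\Big\{\frac32,\ \frac{15}8-\frac3{2\pp}\Big\}\quad\text{if }N=3 .
\]
Thus $\gamma_*(2)=9/8$ and $\gamma_*(3)=11/8$ in three dimensions. We prove existence in three settings.
\begin{itemize}
\item[(i)] The noise is any continuous path of volume preserving diffeomorphisms whose gradient has finite $\pp$-variation, and $\gamma>\gamma_*(\pp)$, see Theorem \ref{thm:flow}.
\item[(ii)] The noise is a geometric $\pp$-rough path with $2\le\pp<3$, and $\gamma>\gamma_*(\pp)$. For constant $Q_k$ the condition $\gamma>\gamma_*(2)$ suffices, see Theorem \ref{thm:rough}.
\item[(iii)] The noise is Brownian, the integrals are of Stratonovich type, and $\gamma>\gamma_*(2)$, see Theorem \ref{thm:strat}.
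\end{itemize}
All estimates are carried out in Section \ref{sec:flow} for (i). Sections \ref{sec:rough} and \ref{sec:strat} deduce (ii) and (iii). Air is covered in both of these cases. One would like to have every $\gamma>1$ also for $N=3$. We do not achieve this: the range $1<\gamma\le9/8$ remains open, to our knowledge even without noise.

\subsection{Convex test functions}
Let us describe the main estimate formally. Without noise, testing the momentum equation with $\nabla\psi(x-tw)$, where $\psi$ is convex and Lipschitz and $w\in\R^3$, controls the nonnegative quantity
\[
\Gamma=\iint\big(\vr(u-w)\otimes(u-w)+p(\vr)\I\big):\nabla^2\psi(x-tw)\D x\D t .
\]
The viscous stress can be handled after averaging in $w$. In coordinates moving with the flow $\vp$ of the noise, positivity is retained by the test function $A^\top\nabla\psi$ with $A=(\nabla\vp)^{-1}$. However, $A$ is not differentiable in time. It\^o calculus does not help, because the useful $\psi$ depends on the whole trajectory of the fluid.

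We therefore split $\nabla\psi$ into dyadic spatial scales $h$, and multiply the piece at scale $h$ by the average of $A$ over times of length $h$. By convexity, the resulting errors are of size $h^{1/\pp}h^{-1/2}\Gamma^{1/2}$. Brownian regularity is exactly what is needed to absorb them with an arbitrarily small loss.

\subsection{Comparison with earlier work}
Determinant estimates for positive tensors by means of convex potentials are due to Serre \cite{Se}. Hong, Peng and Zhu \cite{HPZ} adapted them to viscous flows, and remark that their range $\gamma>4/3$ extends to bounded domains. The exponent $9/8$ is due to Liu and Zhang \cite{LZ}. So is the plan of proving a bound for the momentum in $L^2_tH^{-s}_x$, $s<1$, from a projected determinant estimate and a covering argument, and of deducing compactness from that bound. We follow this plan, and for $\pp=2$ we arrive at their value of $s$. The change of coordinates and the freezing of coefficients in the pressure estimate are taken from \cite{BFHM}. The final step of the compactness proof is Feireisl's \cite{Fe01}.

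The new ingredient is Lemma \ref{lem:convex}, which makes the convexity method work for coefficients that are rough in time. Our estimates are also local in space. This gives the no-slip problem, and for $Q_k=0$ it carries the range $\gamma>9/8$ over to tori and bounded domains. No result of \cite{BFHM,HPZ,LZ} is used without proof.

\section{Noise given by a flow}\label{sec:flow}

Let $\mathcal G$ be the group of $C^2$-diffeomorphisms of $\ov D$ with Jacobian $1$. Consider a path $\vp:[0,T]\to\mathcal G$ which is continuous in $C^2$ or piecewise constant. We write $(\nabla v)_{ij}=\partial_jv_i$ and
\[
A=(\nabla\vp_t)^{-1},\qquad\eta=\vr\circ\vp_t,\qquad v=u\circ\vp_t,\qquad q=\eta v,\qquad V=Av .
\]
Then $(\nabla u)\circ\vp_t=\nabla v\,A$, and $(\Div u)\circ\vp_t=\Div V$ by Piola's identity. For the approximation we also use
\[
p_\delta(z)=az^\gamma+\delta z^\beta,\qquad P_\delta(z)=\tfrac a{\gamma-1}z^\gamma+\tfrac\delta{\beta-1}z^\beta,\qquad \beta=\gamma+4,\quad 0\le\delta\le1 .
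\]
A pair $(\eta,v)$ with
\begin{equation}\label{reg}
0\le\eta\in C_w([0,T];L^\gamma)\cap C([0,T];L^1),\qquad v\in L^2(0,T;X),\qquad q=\eta v\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}})
\end{equation}
is called a \emph{$\vp$-solution} with pressure $p_\delta$ if the following holds for all $t\in[0,T]$.
\begin{itemize}
\item The continuity equation and its renormalized form
\begin{equation}\label{con}
\Big[\int_Db(\eta)\psi\Big]_0^t=\int_0^t\!\!\int_Db(\eta)V\cdot\nabla\psi+\big(b(\eta)-\eta b'(\eta)\big)\Div V\,\psi
\end{equation}
hold for $\psi\in C^1(\ov D)$. Here $b(z)=z$, or $b\in C^1([0,\infty))$ and $b'$ has compact support.
\item The momentum equation
\begin{equation}\label{mom}
\Big[\int_Dq\cdot\xi\Big]_0^t=\int_0^t\!\!\int_D\big(\eta v\otimes v+p_\delta(\eta)\I-\Ss(\nabla v\,A)\big):(\nabla\xi\,A)
\end{equation}
holds for $\xi\in C^1_c(D;\R^N)$.
\item With $\mathscr E=\int_D\big(\frac{|q|^2}{2\eta}+P_\delta(\eta)\big)$ and $\mathscr D=\int_D\Ss(\nabla v\,A):\nabla v\,A$, we have
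\begin{equation}\label{ene}
\mathscr E(t)+\int_0^t\mathscr D\le\mathscr E(0)<\infty .
\end{equation}
If $D=\mathbb T^N$, we require in addition, as in \cite{BFHZ},
\begin{equation}\label{ene'}
-\int_0^T\psi'\mathscr E+\int_0^T\psi\mathscr D\le\psi(0)\mathscr E(0)\qquad\text{for }0\le\psi\in C_c^\infty([0,T)).
\end{equation}
\end{itemize}
Equations \eqref{con} and \eqref{mom} extend to time-dependent test functions in the usual way. If $\Theta\in\mathcal G$, then $(\eta,v)\circ\Theta^{-1}$ is a $\vp\circ\Theta^{-1}$-solution, and $\Div V$ becomes $(\Div V)\circ\Theta^{-1}$. We call this a \emph{change of reference}.

The $\pp$-variation of $\nabla\vp$ is always taken in the supremum norm on $\ov D$. For $\pp=\infty$ its finiteness is no restriction.

\begin{Theorem}\label{thm:flow}
Let $\vp:[0,T]\to\mathcal G$ be continuous in $C^2$ with $\vp_0=\mathrm{id}$, and let $\nabla\vp$ have finite $\pp$-variation for some $\pp\in[2,\infty]$. Assume \eqref{data} and $\gamma>\gamma_*(\pp)$. Then there is a $\vp$-solution with pressure $p$ and $(\eta,q)(0)=(\vr_0,q_0)$.
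\end{Theorem}

\subsection{The approximate solutions}\label{sec:approx}
We use the following classical result, see \cite{Fe02,FNP,Li,NS}. If $\delta>0$ and $\vp\equiv\mathrm{id}$, then a solution in the above sense exists on any time interval, for all data of positive mass and finite energy. By a change of reference the same is true for every constant path $\vp$.

For $n\in\mathbb N$ set
\[
\delta_n=n^{-\beta-1},\qquad\vr_{0,n}=\min\{\vr_0,n\},\qquad q_{0,n}=q_0\vr_{0,n}/\vr_0 .
\]
These data converge to $(\vr_0,q_0)$ in $L^\gamma\times L^1$, and their energies converge as well. Let $t_j=jT/n$ and $\vp^n_t=\vp_{t_j}$ for $t\in[t_j,t_{j+1})$. We solve on the intervals $[t_j,t_{j+1}]$ one after another, each time starting from the value of $(\eta,q)$ already reached. The energy is weakly lower semicontinuous, so it does not jump upwards at the times $t_j$. The result is a $\vp^n$-solution with pressure $p_{\delta_n}$. The $\pp$-variation of $\nabla\vp^n$ does not exceed that of $\nabla\vp$. Hence Theorem \ref{thm:flow} follows from the next statement, in which
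\[
\mathcal X=C_w([0,T];L^\gamma)\times C_w([0,T];L^{\frac{2\gamma}{\gamma+1}})\times\big(L^2(0,T;X),w\big).
\]

\begin{Proposition}\label{prop:comp}
Let $\gamma>\gamma_*(\pp)$. Let $\vp^n$ be piecewise constant paths in $\mathcal G$ converging in $C^2$, uniformly in time, to a continuous path $\vp$ in $\mathcal G$. Suppose that the $\pp$-variations of $\nabla\vp^n$ are bounded. Let $(\eta_n,v_n)$ be $\vp^n$-solutions with pressure $p_{\delta_n}$ and data $(\vr_{0,n},q_{0,n})$. Then a subsequence of $(\eta_n,q_n,v_n)$ converges in $\mathcal X$ to a $\vp$-solution with pressure $p$ and data $(\vr_0,q_0)$.
\end{Proposition}

The rest of this section contains the proof. Constants never depend on $n$ unless we say so, and we drop the index $n$ when it plays no role.

\subsection{Total mass and energy estimates}\label{sec:energy}
Put $\Pi=1+p_\delta(\eta)$, so that $\eta+\eta^\gamma\lesssim\Pi$. Since $\int_D\tr(\nabla\xi\,A)=0$, we may replace $p_\delta(\eta)$ by $\Pi$ in \eqref{mom}. The energy inequality gives
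\begin{equation}\label{bounds}
\|\Pi\|_{L^\infty L^1}+\|\eta|v|^2\|_{L^\infty L^1}+\|q\|_{L^\infty L^{2\gamma/(\gamma+1)}}+\|v\|_{L^2W^{1,2}}+\|V\|_{L^2W^{1,2}}\lesssim1 .
\end{equation}
To control $\|v\|_{L^2}$ on the torus, note that the mass is conserved and $\eta$ is bounded in $L^\gamma$. Hence $\eta\ge c$ on a set of measure at least $c$, for some $c>0$, and Poincar\'e's inequality gives $\|v\|_{L^2}\lesssim\|\nabla v\|_{L^2}+\|q\|_{L^1}$. By \eqref{con}, \eqref{mom} and the Arzel\`a--Ascoli theorem, the sequence $(\eta_n,q_n,v_n)$ is relatively compact in $\mathcal X$.

\subsection{The momentum estimate}

\begin{Proposition}\label{prop:mom}
There is $s\in(0,1)$ such that $\zeta q_n$ is bounded in $L^2(0,T;H^{-s})$ for every $\zeta\in C_c^\infty(D)$.
\end{Proposition}

For $N=2$ this follows from \eqref{bounds} and Sobolev's embedding. The same is true for $N=3$ and $\gamma>3/2$, since $q$ is bounded in $L^2L^{6\gamma/(\gamma+6)}$ and $\frac{6\gamma}{\gamma+6}>\frac65$. So let
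\[
N=3,\qquad\alpha=1/\pp\in(0,\tfrac12],\qquad\gamma>\tfrac{15}8-\tfrac32\alpha .
\]
In this subsection periodic functions are regarded as functions on $\R^3$, in which case $D$ means $\R^3$. We fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$.

Let $G_h$ be the heat kernel at time $h^2$. Let $\mathcal C$ be the set of convex $1$-Lipschitz functions on $\R^3$. For $\psi\in\mathcal C$ the function $\psi_h=G_h*\psi$ belongs to $\mathcal C$ and satisfies
\begin{equation}\label{cvx}
0\le\nabla^2\psi_h\lesssim h^{-1}\I,\qquad\int_{B_\ell(z)}\Delta\psi_h\lesssim\ell^2,\qquad|\nabla\psi_h-\nabla\psi_{2h}|\lesssim h\,\Delta\psi_{4h}.
\end{equation}
The second bound is the divergence theorem. For the third, write the difference as $\int_{h^2}^{4h^2}\nabla G_{\sqrt\sigma}*\Delta\psi\D\sigma$, and use $\Delta\psi\ge0$ and $|\nabla G_{\sqrt\sigma}|\lesssim h^{-1}G_{4h}$.

The viscous stress is handled by velocity averaging, cf. \cite{GLPS}.

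\begin{Lemma}\label{lem:av}
Let $(\psi^w)_{w\in B_1}$ be a measurable family in $\mathcal C$, let $0<h\le1$ and $0\le g\in L^2((0,T)\times\R^3)$. Then
\[
\int_{B_1}\int_0^T\!\!\int\chi(y)g(t,y)\,\Delta\psi^w_h(y-tw)\D y\D t\D w\lesssim(1+|\log h|)^{1/2}\|g\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
Extend $g$ by zero and set $g_w(z)=\int g(t,z+tw)\D t$. Its Fourier transform at the frequency $\kappa$ is $\hat g(-\kappa\cdot w,\kappa)$. Since
\[
\int_{B_1}|\hat g(-\kappa\cdot w,\kappa)|^2\D w\le\frac\pi{|\kappa|}\int_\R|\hat g(\tau,\kappa)|^2\D\tau,
\]
we have $\int_{B_1}\|g_w\|_{\dot H^{1/2}}^2\D w\lesssim\|g\|_{L^2}^2$. Let $f_w$ be the restriction of $\Delta\psi_h^w$ to a fixed ball containing all points $y-tw$ with $y\in\operatorname{supp}\chi$. By \eqref{cvx}, the integral of $f_w$ over any ball of radius $\ell$ is at most $C\min\{\ell^2,\ell^3/h\}$. Summing over dyadic $\ell$ gives
\[
\|f_w\|^2_{\dot H^{-1/2}}=c\iint\frac{f_w(z)f_w(z')}{|z-z'|^2}\D z\D z'\lesssim1+|\log h| .
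\]
The integral to be estimated is at most $\int_{B_1}\int g_wf_w$, and the claim follows by duality.
\end{proof}

For $w\in B_1$ and $r>0$ define
\[
\M_w=\eta(V-w)\otimes(V-w)+\Pi\,\I,\qquad
\Gamma_r(w)=\sup_{\psi\in\mathcal C}\int_0^T\!\!\int\chi\,\M_w:\nabla^2\psi_r(y-tw)\D y\D t .
\]
We have $\Gamma_r(w)\lesssim1/r$ by \eqref{bounds} and \eqref{cvx}. The next lemma improves this bound.

\begin{Lemma}\label{lem:convex}
For $r=2^{-J}$, $J\ge0$, we have
\[
\int_{B_1}\Gamma_r(w)\D w\lesssim(J+1)^2\,r^{2\alpha-1}.
\]
\end{Lemma}

\begin{proof}
Fix $w\in B_1$ and $\psi\in\mathcal C$. For integers $j\le J$ put
\[
\psi^j(t,y)=\psi_{2^{-j}}(y-tw),\qquad H^j=\nabla^2\psi^j,\qquad Y_j(t)=\int\chi\,\M_w:H^j\D y .
\]
By the semigroup property, $\psi_{2^{-j}}=\tilde\psi_r$ for some $\tilde\psi\in\mathcal C$. Therefore
\begin{equation}\label{Yj}
\int_0^TY_j\D t\le\Gamma_r(w)\qquad\text{for all }j\le J .
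\end{equation}

Extend $A$ by its end values to $t\in\R$. Being a polynomial in $\nabla\vp$, it has bounded $\pp$-variation. Splitting the time axis into translates of $(0,|h|)$, we get $\int_\R\|A(t+h)-A(t)\|_{L^\infty}^\pp\D t\lesssim|h|$. Let $A^j$ be the mollification of $A$ in time at scale $2^{-j}$. Put $E^j=A^j-A^{j+1}$ for $0\le j<J$, and $E^J=A^J-A$. As $\pp\ge2$,
\begin{equation}\label{Aj}
\|E^j\|_{L^2(0,T;L^\infty)}+2^{-j}\|\partial_tA^j\|_{L^2(0,T;L^\infty)}\lesssim2^{-j\alpha}.
\end{equation}
Moreover, the $A^j(t)$ are uniformly bounded in $C^1$. We test \eqref{mom} with
\[
\xi=\chi\Big((A^0)^\top\nabla\psi^0+\sum_{j=1}^J(A^j)^\top(\nabla\psi^j-\nabla\psi^{j-1})\Big)
=\chi\Big(A^\top\nabla\psi^J+\sum_{j=0}^J(E^j)^\top\nabla\psi^j\Big).
\]
The first expression shows that $\xi$ is admissible, and we use it when $\partial_t$ falls on the matrices. We use the second one when a derivative falls on the $\psi^j$, noting that $(\partial_t+V\cdot\nabla)\nabla\psi^j=H^j(V-w)$.

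The terms at $t=0,T$, the term with $\partial_tA^0$, and the terms in which a spatial derivative falls on $\chi$ or on a matrix are $O(J+1)$, by \eqref{bounds} and $|\nabla\psi^j|\le1$. We obtain
\begin{equation}\label{main}
\int_0^T\!\!\int\chi\Big(\eta V\cdot H^J(V-w)+\Pi\,A:H^JA\Big)\lesssim J+1+\sum_{j=0}^JI_j+\sum_{j=1}^JI_j'+\sum_{j=0}^J\int_0^T\!\!\int\chi|\nabla v|\,\Delta\psi^j,
\end{equation}
where
\[
I_j=\int_0^T\!\!\int\chi|E^j|\Big(|q|\,|H^j(V-w)|+\Pi\tr H^j\Big),\qquad
I_j'=\int_0^T\!\!\int\chi|\partial_tA^j|\,|q|\,|\nabla\psi^j-\nabla\psi^{j-1}| .
\]
Testing the continuity equation with $\chi\,w\cdot\nabla\psi^J$ shows that $\iint\chi\eta\,w\cdot H^J(V-w)=O(1)$. Also $A:H^JA\ge c\tr H^J$, because $H^J\ge0$. So the left-hand side of \eqref{main} is at least $c\int_0^TY_J\D t-C$.

For a matrix $H\ge0$ we have $|Hz|^2\le\tr H\,(z\cdot Hz)$. We combine this with $\tr H^j\lesssim2^j$, the Cauchy--Schwarz inequality and \eqref{bounds}. For almost every $t$ this yields
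\[
\int\chi\Big(|q|\,|H^j(V-w)|+\Pi\tr H^j\Big)\D y\lesssim2^{j/2}Y_j^{1/2}.
\]
Similarly, by \eqref{cvx} and $\eta\lesssim\Pi$,
\[
\int\chi|q|\,|\nabla\psi^j-\nabla\psi^{j-1}|\D y\lesssim2^{-j}\Big(\int\chi\eta|v|^2\tr H^{j-2}\Big)^{\frac12}\Big(\int\chi\eta\tr H^{j-2}\Big)^{\frac12}\lesssim2^{-j}\,2^{j/2}Y_{j-2}^{1/2}.
\]
Now \eqref{Yj} and \eqref{Aj} give
\[
I_j+I_j'\lesssim2^{j(1/2-\alpha)}\Gamma_r(w)^{1/2}\le r^{\alpha-1/2}\Gamma_r(w)^{1/2}.
\]

The supremum defining $\Gamma_r(w)$ can be taken over a fixed countable subset of $\mathcal C$. Hence we may choose $\psi=\psi^w$ measurably so that $\int_0^TY_J\D t\ge\frac12\Gamma_r(w)$. Integrate \eqref{main} in $w$ and apply Lemma \ref{lem:av} to the last sum. The finite number $\Gamma=\int_{B_1}\Gamma_r(w)\D w$ then satisfies
\[
\Gamma\lesssim(J+1)^{3/2}+(J+1)\,r^{\alpha-1/2}\,\Gamma^{1/2},
\]
which proves the lemma.
\end{proof}

The following is Serre's argument \cite{Se}.

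\begin{Lemma}\label{lem:det}
Let $\M$ be a continuous field of positive semidefinite $3\times3$ matrices on $\R^3$. If $\int\M:\nabla^2\psi\le\Gamma$ for all $\psi\in\mathcal C$, where $\nabla^2\psi$ is a measure, then $\int(\det\M)^{1/2}\lesssim\Gamma^{3/2}$.
\end{Lemma}

\begin{proof}
Let $f$ be the restriction of $(\det\M)^{1/2}$ to a large ball, and assume $F=\int f>0$. By \cite{Br} there is $\psi\in\mathcal C$ whose gradient pushes $f/F$ to the uniform distribution on $B_1$. By \cite{McC}, the absolutely continuous part $H$ of $\nabla^2\psi$ satisfies $\det H=|B_1|f/F$ almost everywhere on $\{f>0\}$. The singular part is nonnegative. Thus
\[
\Gamma\ge\int\M:H\ge3\int(\det\M\,\det H)^{1/3}\ge3|B_1|^{1/3}F^{2/3}.
\]
Letting the ball exhaust $\R^3$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
It suffices to estimate $\zeta^2q$ for $0\le\zeta\le1$. Take $\chi=1$ on the support of $\zeta$. Let $r=2^{-j}$, $j\ge1$. By Lemma \ref{lem:convex} there is $w\in B_1$ with
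\[
\Gamma:=1+\Gamma_{2r}(w)\lesssim j^2r^{2\alpha-1}.
\]
Consider the following functions of $(t,z)$, all convolutions being evaluated at $(t,z+tw)$:
\[
R=G_r*(\zeta^2\eta),\qquad U=G_r*(\zeta^2\eta|v|^2),\qquad\pi=G_{2r}*(\chi\Pi),\qquad e=G_{2r}*(\chi\tr\M_w).
\]
Put $\bar\pi(z)=\int_0^T\pi\D t$ and $\bar e(z)=\int_0^Te\D t$.

The field $\M(z)=\int_0^TG_{2r}*(\chi\M_w)(t,z+tw)\D t$ satisfies the hypothesis of Lemma \ref{lem:det}. It has trace $\bar e$ and is bounded below by $\bar\pi\I$. Hence $\det\M\ge\bar\pi^2\bar e/3$, and
\begin{equation}\label{det}
\int\bar\pi\,\bar e^{1/2}\D z\lesssim\Gamma^{3/2}.
\end{equation}
Next, we have $G_r+r^2|\nabla G_r|^2/G_r\lesssim G_{2r}$ and $\eta(1+|v|^2)\lesssim\tr\M_w$. The continuity equation reads
\[
\partial_tR=-\Div G_r*\big(\zeta^2\eta(V-w)\big)+G_r*(2\zeta\eta V\cdot\nabla\zeta).
\]
By the inequalities of Jensen and Cauchy--Schwarz we infer
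\begin{equation}\label{RU}
R^\gamma\lesssim\pi\le e,\qquad U\lesssim\min\{e,r^{-3}\},\qquad|\partial_tR|\lesssim r^{-1}R^{1/2}e^{1/2}.
\end{equation}

Fix a level $M\ge1$ and a point $z$. Let $d$ be the measure of $\{t:R(t,z)>M\}$, and let $U_M(z)=\int_0^TU1_{\{R>2M\}}\D t$. By \eqref{RU},
\[
\bar\pi\gtrsim M^\gamma d,\qquad U_M\lesssim\min\{\bar e,\,r^{-3}d\}.
\]
We claim that $\bar e\,d\gtrsim r^2M$ if $U_M(z)>0$. If $R>M$ at all times, then $d=T$ and $\bar e\gtrsim M$. Otherwise $R$ passes between the values $M$ and $2M$, and \eqref{RU} gives
\[
M^{1/2}\lesssim r^{-1}\int_{\{R>M\}}e^{1/2}\D t\le r^{-1}(\bar e\,d)^{1/2}.
\]
This proves the claim. Consequently, at every $z$,
\[
\bar\pi\,\bar e^{1/2}\gtrsim M^\gamma(\bar e\,d)^{1/4}\,\bar e^{1/4}d^{3/4}\gtrsim M^{\gamma+1/4}\,r^{11/4}\,U_M .
\]
Define $M_0\ge1$ by $M_0^{\gamma+1/4}=r^{-11/4}\Gamma^{3/2}$. Then \eqref{det} yields $\int U_M\D z\lesssim(M_0/M)^{\gamma+1/4}$. Since $\iint U\lesssim1$, a decomposition into the levels $M=2^iM_0$ gives
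\[
\int_0^T\|G_r*(\zeta^2q)\|_{L^2}^2\D t\le\iint RU\lesssim M_0\Big(1+\sum_{i\ge0}2^{i(3/4-\gamma)}\Big)\lesssim j^3r^{-2s_0},\qquad s_0=\frac{17-12\alpha}{8\gamma+2}.
\]
The condition $\gamma>\frac{15}8-\frac32\alpha$ says precisely that $s_0<1$. Finally,
\[
\|f\|_{H^{-s}}^2\lesssim\sum_{j\ge1}2^{-2js}\|G_{2^{-j}}*f\|_{L^2}^2,
\]
so any $s\in(s_0,1)$ will do.
\end{proof}

\subsection{The pressure and the effective viscous flux}
We return to $N\in\{2,3\}$. If $D$ is a bounded domain, we place it inside a large torus and extend $\eta$ and $v$ by zero. The heat semigroup and the Sobolev spaces now refer to the torus. The bound of Proposition \ref{prop:mom} persists under a change of reference and for cutoffs of class $C^2$. We shall use that
\begin{equation}\label{pair}
\langle f,g\rangle=\int fg\qquad\text{if }f\in L^1\cap H^{-1},\quad g\in H^1,\quad fg\in L^1,
\end{equation}
as one sees by truncating and mollifying $g$.

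Fix an integer $m>N/(1-s)$, and put $\vartheta=\frac12(1-s-\frac Nm)>0$ and $\frac1\ell=\frac12+\frac1m$. For $0<\tau<\tau_0\le1$ let
\[
\B=-\int_\tau^{\tau_0}\nabla e^{\sigma\Delta}\D\sigma,\qqu\text{so that}\qquad\Div\B=e^{\tau\Delta}-e^{\tau_0\Delta}.
\]
By the Calder\'on--Zygmund theorem, $\nabla\B$ is bounded on $L^2$ and on $L^{m+1}$, uniformly in $\tau$ and $\tau_0$. Furthermore,
\begin{equation}\label{B}
\begin{gathered}
\|\B g\|_{L^\infty}\lesssim\tau_0^\vartheta\|g\|_{L^m},\qquad\|\B f\|_{H^s}\lesssim\tau_0^\vartheta\|f\|_{L^\ell},\\
\|V\cdot\nabla\B g-\B\Div(gV)\|_{H^s}\lesssim\tau_0^\vartheta\|V\|_{H^1}\|g\|_{L^m}.
\end{gathered}
\end{equation}
The first bound follows from $\|\nabla e^{\sigma\Delta}g\|_{L^\infty}\lesssim\sigma^{-1/2-N/(2m)}\|g\|_{L^m}$. In the third, the integrand in $\sigma$ is, up to sign,
\[
\int\nabla^2G_{\sqrt\sigma}(z)\big(V(y)-V(y-z)\big)g(y-z)\D z .
\]
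Its norms in $L^\ell$ and $W^{1,\ell}$ are at most $C\sigma^{-1/2}$ and $C\sigma^{-1}$ times $\|V\|_{H^1}\|g\|_{L^m}$. The inequality $\|\cdot\|_{H^s}\lesssim\|\cdot\|_{L^\ell}^{2\vartheta}\|\cdot\|_{W^{1,\ell}}^{1-2\vartheta}$ produces the integrable factor $\sigma^{\vartheta-1}$. The second bound is obtained in the same way.

For $L\in\mathbb N$ let $T_L(z)=LT_1(z/L)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$. We use \eqref{con} with
\[
b=T_L\qquad\text{or}\qquad b=(1+p_\delta)^{1/m}.
\]
The second choice is justified by approximating $b$ with $b\circ T_L$. In both cases $b(\eta)$ and $\eta b'(\eta)$ are bounded in $L^\infty L^m$. Let $\nu=2\mu+\lambda$, and let $F=\Pi-\nu\Div V$ be the effective viscous flux.

\begin{Lemma}\label{lem:test}
Let $0\le\zeta\in C_c^2(D)$ and $g=\zeta b(\eta)$. If $|A-\I|\le\ep\le1$ on a time interval $I$, then
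\begin{equation}\label{star}
\Big|\int_I\!\int\zeta^mF\,\big(e^{\tau\Delta}g-e^{\tau_0\Delta}g\big)\Big|\le C\tau_0^\vartheta+C_0\ep\int_I\!\int\zeta^m(\Pi+|\nabla v|)\,|\nabla\B g| .
\end{equation}
Here $C$ is independent of $\tau$ and $\tau_0$, and $C_0$ depends only on $N,\mu,\lambda$.
\end{Lemma}

\begin{proof}
We have $\partial_tg+\Div(gV)=f$, where $f=\zeta(b-\eta b')\Div V+bV\cdot\nabla\zeta$ is bounded in $L^2L^\ell$. The operator $\B$ is smoothing, so $\xi=\zeta^m\B g$ is admissible in \eqref{mom}. It satisfies
\[
(\partial_t+V\cdot\nabla)\xi=\zeta^m\big(V\cdot\nabla\B g-\B\Div(gV)+\B f\big)+(V\cdot\nabla\zeta^m)\,\B g .
\]
By \eqref{bounds}, \eqref{pair}, \eqref{B} and Proposition \ref{prop:mom}, the integral of $q$ against this expression is $O(\tau_0^\vartheta)$. So are the terms at the ends of $I$. Therefore
\[
\int_I\!\int\big(\Pi\,\I-\Ss(\nabla v\,A)\big):(\nabla\xi\,A)=O(\tau_0^\vartheta).
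\]
We have $\nabla\xi=\zeta^m\nabla\B g+O(\tau_0^\vartheta)$ uniformly, and $\nabla\B g$ is symmetric. Replacing $A$ by $\I$, and $\Div v$ by $\Div V$, costs the last term in \eqref{star}. It remains to use
\[
\int\Ss(\nabla v):\nabla\xi=\nu\int\Div v\Div\xi+\mu\int\nabla v:(\nabla\xi-\nabla\xi^\top).\qedhere
\]
\end{proof}

Given $\ep>0$, the continuity of $\vp$ allows us to split $[0,T]$ into finitely many intervals with the following property. On each interval $I=[t',t'']$, after the change of reference $\Theta=\vp_{t'}$, we have $|A^n-\I|\le\ep$ for all large $n$. We call such a partition \emph{$\ep$-fine}.

\begin{Lemma}\label{lem:pressure}
For every compact $D'\subset D$ and all large $n$, $\Pi_n$ is uniformly bounded in $L^{1+1/m}((0,T)\times D')$.
\end{Lemma}

\begin{proof}
Take $b=(1+p_\delta)^{1/m}$ and $\tau_0=1$. Then $\zeta^m\Pi=g^m$. The terms in \eqref{star} containing $\Div V$, $\nabla v$ or $e^\Delta g$ are bounded by \eqref{bounds}.

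First fix $n$ and an interval on which $\vp^n$ is constant. After a change of reference, \eqref{star} holds there with $\ep=0$. Letting $\tau\to0$ and using Fatou's lemma, we get $g\in L^{m+1}$ on this interval. Hence $\Pi_n\in L^{1+1/m}((0,T)\times D')$ for every $n$ and every $D'$.

Now let $I$ belong to an $\ep$-fine partition, and let $Y=\int_I\int g^{m+1}$, which is finite. Letting $\tau\to0$ in \eqref{star} and using H\"older's inequality, we find $Y\le C+C_0C_m\ep Y$, where $C_m$ bounds $\nabla\B$ on $L^{m+1}$. The choice $\ep\le(2C_0C_m)^{-1}$ gives a uniform bound.
\end{proof}

We pass to a subsequence such that $(\eta_n,q_n,v_n)\to(\eta,q,v)$ in $\mathcal X$, and such that all weak limits below exist. They are denoted by bars. Then $V_n\rightharpoonup V=Av$ in $L^2(0,T;X)$. By \eqref{con}, we may also assume $T_L(\eta_n)\to\ov{T_L}$ in $C_w([0,T];L^m)$ for every $L$. Since $\delta_n\eta_n^\beta\to0$ in measure, Lemma \ref{lem:pressure} shows that it tends to zero in $L^1((0,T)\times D')$.

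\begin{Lemma}\label{lem:flux}
Almost everywhere in $(0,T)\times D$ we have
\begin{equation}\label{flux}
\ov{pT_L}-\ov p\;\ov{T_L}=\nu\big(\ov{T_L\Div V}-\ov{T_L}\Div V\big).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $0\le\zeta\in C_c^\infty(D)$, an interval $I_0\subset[0,T]$, and an $\ep$-fine partition of $I_0$. On each of its intervals apply \eqref{star} with $b=T_L$ and the cutoff $\zeta\circ\Theta^{-1}$. Let $\tau\to0$ and sum over the intervals. By Lemma \ref{lem:pressure}, the right-hand sides add up to at most $C_\ep\tau_0^\vartheta+C\ep$, with $C$ independent of the partition.

As $n\to\infty$, the functions $e^{\tau_0\Delta}g_n$ converge uniformly to $e^{\tau_0\Delta}\bar g$. Afterwards we let $\tau_0\to0$ and undo the changes of reference. This gives
\[
\Big|\int_{I_0}\!\int\zeta^{m+1}\big(\ov{FT_L}-\ov F\;\ov{T_L}\big)\Big|\le C\ep .
\]
As $\ep$, $I_0$ and $\zeta$ are arbitrary, \eqref{flux} follows.
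\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}
We first identify the momentum and the convective term. Since $T_L(\eta_n)\to\ov{T_L}$ in $L^2H^{-1}$, we have $T_L(\eta_n)v_n\to\ov{T_L}\,v$ in distributions. By \eqref{bounds},
\[
\|\eta_n-T_L(\eta_n)\|_{L^\infty L^1}\lesssim L^{1-\gamma},\qquad\|q_n-T_L(\eta_n)v_n\|_{L^\infty L^1}\lesssim L^{(1-\gamma)/2}.
\]
Thus $\ov{T_L}\to\eta$ and $\ov{T_L}\,v\to q$ in $L^1$ as $L\to\infty$, and so $q=\eta v$. By lower semicontinuity we obtain \eqref{ene}, and in particular $\eta|v|^2\in L^\infty L^1$.

Proposition \ref{prop:mom}, the convergence in $\mathcal X$ and interpolation give $\zeta q_n\to\zeta q$ in $L^2H^{-1}$. Together with \eqref{pair}, this identifies the limit of $\eta_nv_n\otimes v_n$ as $\eta v\otimes v$. Since $A^n\to A$ in $C^1$ uniformly in time, we get the continuity equation, and \eqref{mom} with $\ov p$ in place of $p(\eta)$.

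It remains to prove strong convergence of the density, for which we follow \cite{Fe01}. As $p$ is convex and $T_L$ is concave, we have $\ov p\ge p(\eta)$ and $\ov{T_L}\le T_L(\eta)$. Moreover,
\[
\big(p(z)-p(y)\big)\big(T_L(z)-T_L(y)\big)\ge a|T_L(z)-T_L(y)|^{\gamma+1}.
\]
For compact $D'\subset D$ and $\mathcal Q=(0,T)\times D'$, identity \eqref{flux} therefore gives
\[
a\limsup_n\|T_L(\eta_n)-T_L(\eta)\|_{L^{\gamma+1}(\mathcal Q)}^{\gamma+1}\le\int_{\mathcal Q}\big(\ov{pT_L}-\ov p\;\ov{T_L}\big)\lesssim\limsup_n\|T_L(\eta_n)-T_L(\eta)\|_{L^2(\mathcal Q)} .
\]
The constant does not depend on $L$ or $D'$. Since $T_L$ is bounded, we may exhaust $D$ and conclude
\begin{equation}\label{osc}
\sup_L\,\limsup_n\|T_L(\eta_n)-T_L(\eta)\|_{L^{\gamma+1}((0,T)\times D)}<\infty .
\end{equation}

Extend $(\eta_n,v_n)$ by $(\vr_{0,n},0)$ to negative times. The bounded function $\ov{T_L}$ solves
\[
\partial_t\ov{T_L}+\Div(\ov{T_L}V)=h_L:=\ov{(T_L-\eta T_L')\Div V}.
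\]
By \cite{DL} this equation can be renormalized with any $b$ whose derivative is supported in some $[0,M]$. This produces the source term $b'(\ov{T_L})h_L$. On the set $\{\ov{T_L}\le M\}$, the functions
\[
0\le T_L(\eta_n)-\eta_nT_L'(\eta_n)\le T_L(\eta_n)1_{\{\eta_n>L\}}
\]
are $O(L^{1-\gamma})$ in $L^1$. By \eqref{osc} they are asymptotically bounded in $L^{\gamma+1}$, uniformly in $L$. As $\gamma+1>2$, interpolation shows that $b'(\ov{T_L})h_L\to0$ in $L^1$ as $L\to\infty$. Hence $\eta$ is a renormalized solution. By \cite{DL} again, $\eta\in C([0,T];L^1)$ and \eqref{con} holds.

Let $\Lambda_L(z)=z\int_1^zT_L(y)y^{-2}\D y$, so that $z\Lambda_L'-\Lambda_L=T_L$. By approximation it may be used in \eqref{con}, both for $\eta_n$ and for $\eta$. The left-hand side of \eqref{flux} is nonnegative, so for every $t$
\[
\limsup_n\int_D\big(\Lambda_L(\eta_n)-\Lambda_L(\eta)\big)(t)\le\int_0^t\!\!\int_D\big(T_L(\eta)-\ov{T_L}\big)\Div V .
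\]
As $L\to\infty$, the difference $T_L(\eta)-\ov{T_L}$ tends to zero in $L^1$, and hence in $L^2$ by \eqref{osc}. Also $|\Lambda_L(z)-z\log z|\le z\log z\,1_{\{z>L\}}$. We arrive at
\[
\limsup_n\int_D\eta_n\log\eta_n(t)\le\int_D\eta\log\eta(t),
\]
and strict convexity gives $\eta_n(t)\to\eta(t)$ in $L^1$. Thus $\ov p=p(\eta)$.

On the torus we may take $\zeta=1$ and $D'=D$ above. Then the energies converge when integrated against functions of time, and \eqref{ene'} passes to the limit. This proves Proposition \ref{prop:comp} and Theorem \ref{thm:flow}.\qed

\section{Rough noise}\label{sec:rough}

We now return to the original variables. Put $L_k=Q_k\cdot\nabla$. Let $f$ stand for $b(\vr)$, with $b$ as in \eqref{con}, or for $\vr u$. Its drift is
\begin{align*}
\mathcal A^{b(\vr)}(\psi)&=\int_Db(\vr)u\cdot\nabla\psi+\big(b(\vr)-\vr b'(\vr)\big)\Div u\,\psi,&&\psi\in C^\infty(\ov D),\\
\mathcal A^{\vr u}(\psi)&=\int_D\big(\vr u\otimes u+p(\vr)\I-\Ss(\nabla u)\big):\nabla\psi,&&\psi\in C_c^\infty(D;\R^N).
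\end{align*}
We say that $(\vr,u)$ has \emph{finite energy} if it takes the initial values $(\vr_0,q_0)$ and satisfies \eqref{reg}, \eqref{ene} and, on the torus, \eqref{ene'}, all with $A=\I$ and $\delta=0$.

Let $(Z,\mathbb Z)$ be a continuous geometric $\pp$-rough path in $\R^K$, $2\le\pp<3$, with the convention $\mathbb Z^{lk}_{st}=\int_s^tZ^l_{s\sigma}\D Z^k_\sigma$. As in \cite{BFHZ}, the equations are expressed through the size of a remainder. A \emph{weak solution} of \eqref{p1}--\eqref{p2} driven by $(Z,\mathbb Z)$ is a pair $(\vr,u)$ such that:
\begin{itemize}
\item it has finite energy;
\item for each $f$ as above there is a control $\omega_f$ such that, for $s<t$ and all test functions,
\begin{equation}\label{rough}
\Big|\langle f_t-f_s,\psi\rangle-\int_s^t\mathcal A^f_\sigma(\psi)\D\sigma+\sum_k\langle f_s,L_k\psi\rangle Z^k_{st}-\sum_{l,k}\langle f_s,L_lL_k\psi\rangle\mathbb Z^{lk}_{st}\Big|\le\omega_f(s,t)^{3/\pp}\|\psi\|_{C^3}.
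\end{equation}
\end{itemize}

\begin{Theorem}\label{thm:rough}
Assume \eqref{Q} and \eqref{data}. A weak solution driven by $(Z,\mathbb Z)$ exists if $\gamma>\gamma_*(\pp)$. If $D=\mathbb T^N$ and the $Q_k$ are constant, it exists for all $\gamma>\gamma_*(2)$.
\end{Theorem}

\begin{proof}
Extend the $Q_k$ smoothly beyond $\ov D$ if necessary. Let $\vp$ be the flow of the rough differential equation $\D\vp=-\sum_kQ_k(\vp)\D Z^k$, and let $\vp_{st}=\vp_t\circ\vp_s^{-1}$. We use the following facts, see \cite[Chapters 10, 11]{FV}. The flow consists of smooth diffeomorphisms. It is the limit, with all spatial derivatives and uniformly in time, of the flows driven by smooth approximations of the rough path. For some control $\omega$,
\begin{equation}\label{davie}
\begin{gathered}
\|\vp_{st}-\mathrm{id}\|_{C^1}\lesssim\omega(s,t)^{1/\pp},\\
\Big\|\psi\circ\vp_{st}-\psi+\sum_kL_k\psi\,Z^k_{st}-\sum_{l,k}L_lL_k\psi\,\mathbb Z^{lk}_{st}\Big\|_{L^\infty}\lesssim\omega(s,t)^{3/\pp}\|\psi\|_{C^3}.
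\end{gathered}
\end{equation}
By \eqref{Q}, $\vp$ is thus a continuous path in $\mathcal G$, and $\nabla\vp$ has finite $\pp$-variation. If the $Q_k$ are constant, then $\nabla\vp=\I$ has finite $2$-variation.

Theorem \ref{thm:flow} provides a $\vp$-solution. The pair $(\vr,u)=(\eta,v)\circ\vp_t^{-1}$ has finite energy. Use \eqref{con} and \eqref{mom} on $[s,t]$ with the fixed test function $\psi\circ\vp_t$. After a change of variables this gives
\begin{equation}\label{back}
\langle f_t-f_s,\psi\rangle=\int_s^t\mathcal A^f_\sigma(\psi\circ\vp_{\sigma t})\D\sigma+\langle f_s,\psi\circ\vp_{st}-\psi\rangle .
\end{equation}
We have $|\mathcal A^f_\sigma(\psi)|\le h(\sigma)\|\psi\|_{C^1}$ with $h\in L^2(0,T)$. By \eqref{davie}, the left-hand side of \eqref{rough} is therefore at most
\[
C\Big(\omega(s,t)^{1/\pp}\int_s^th\D\sigma+\omega(s,t)^{3/\pp}\Big)\|\psi\|_{C^3}.
\]
Since $1+1/\pp\ge3/\pp$, a multiple of $\omega(s,t)+\int_s^th$ serves as $\omega_f$.
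\end{proof}

\begin{Remark}
A $C^1$ path is a geometric $2$-rough path, and \eqref{rough} then reduces to the usual weak formulation. So smooth noise is covered for $\gamma>9/8$ in three dimensions. For $\pp\ge3$, Theorem \ref{thm:flow} still applies to the flow of any geometric $\pp$-rough path, and it improves on $\gamma>3/2$ as long as $\pp<4$.
\end{Remark}

\section{Stratonovich noise}\label{sec:strat}

A \emph{martingale solution} of \eqref{p1}--\eqref{p2} consists of a filtered probability space, a $K$-dimensional $(\mathcal F_t)$-Wiener process $W$, and a pair $(\vr,u)$ with the following properties.
\begin{itemize}
\item The restrictions of $\vr$, $\vr u$ and $u$ to $[0,t]$ are $\mathcal F_t$-measurable for every $t$.
\item The pair $(\vr,u)$ has finite energy almost surely.
\item For each $f$ and each test function $\psi$ as in Section \ref{sec:rough}, almost surely for all $t$,
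\begin{equation}\label{ito}
\langle f_t-f_0,\psi\rangle=\int_0^t\mathcal A^f_\sigma(\psi)\D\sigma-\sum_k\int_0^t\langle f,L_k\psi\rangle\D W_k+\frac12\sum_k\int_0^t\langle f,L_k^2\psi\rangle\D\sigma .
\end{equation}
\end{itemize}
Equation \eqref{ito} is the It\^o form of the system and of the renormalized continuity equation.

\begin{Theorem}\label{thm:strat}
Assume \eqref{Q} and \eqref{data}. Let $N=3$ and $\gamma>9/8$, or $N=2$ and $\gamma>1$. Then \eqref{p1}--\eqref{p2} has a martingale solution.
\end{Theorem}

\begin{proof}
Choose $\pp>2$ with $\gamma>\gamma_*(\pp)$. Let $W$ be a Wiener process, and let $\vp$ be the flow of $\D\vp=-\sum_kQ_k(\vp)\circ\D W_k$. It is adapted. Almost surely it is a path in $\mathcal G$ which is H\"older continuous in $C^2$ of every order below $1/2$, see \cite{FV,Ku}. In particular, the $\pp$-variation $\mathcal V$ of $\nabla\vp$ is almost surely finite.

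\emph{Adapted approximations.} Fix $n$. Consider all pairs consisting of finite energy data and a corresponding noise-free solution on $[0,T/n]$ with pressure $p_{\delta_n}$. We regard the data as elements of $L^1\times L^1$, and the solution $(\vr,\vr u,u)$ as an element of $C([0,T/n];H^{-N})^2\times L^2(0,T/n;X)$. These pairs form a Borel set, since the definition can be checked on countably many test functions. By the Jankov--von Neumann theorem \cite[Theorems 18.1, 21.10]{Ke}, a solution can be chosen as a universally measurable function of the data.

We use this choice in Section \ref{sec:approx}. On $[t_j,t_{j+1}]$ the construction involves only $\vp_{t_0},\dots,\vp_{t_j}$. Hence $(\eta_n,q_n,v_n)$ is adapted to the completed filtration of $W$.

\emph{Passage to the limit.} The bounds of Section \ref{sec:energy} depend on the sample point only through the finite random variable $\sup_t\|\vp_t\|_{C^2}$. Therefore the laws of $(\eta_n,q_n,v_n,W,\vp,\mathcal V)$ are tight on
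\[
\mathcal X\times C([0,T];\R^K)\times C([0,T];C^2)\times\R .
\]
By Jakubowski's theorem \cite{Ja}, see also \cite{BFH}, a subsequence has copies on a new probability space that converge almost surely. Denote their limit by $(\eta,q,v,\tilde W,\tilde\vp,\tilde{\mathcal V})$. The law of $(\tilde W,\tilde\vp)$ is that of $(W,\vp)$, so $\tilde\vp$ is the flow generated by $\tilde W$.

The copies are again solutions for the time discretizations of the copied flows. Almost surely these discretizations converge uniformly in $C^2$ to $\tilde\vp$, and their gradients have bounded $\pp$-variations. Proposition \ref{prop:comp}, applied at each such sample point, shows that $(\eta,v)$ is a $\tilde\vp$-solution and that $q=\eta v$.

For each $n$, the increments of the Wiener process after time $t$ are independent of the restrictions of all components to $[0,t]$. This property survives convergence in law. Thus $\tilde W$ is a Wiener process for the augmented filtration generated by $(\eta,q,v,\tilde W)$. The pair $(\vr,u)=(\eta,v)\circ\tilde\vp_t^{-1}$ is adapted to this filtration and has finite energy.

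\emph{The equations.} Sum \eqref{back} over a partition $(s_i)$ of $[0,t]$. As the mesh tends to zero, the drift terms converge to $\int_0^t\mathcal A^f_\sigma(\psi)\D\sigma$, because $\tilde\vp$ is continuous in $C^1$. Let $[\sigma]$ be the last partition point not exceeding $\sigma$. By It\^o's formula and the stochastic Fubini theorem, the remaining terms add up to
\[
-\sum_k\int_0^t\big\langle f_{[\sigma]},(L_k\psi)\circ\tilde\vp_{[\sigma]\sigma}\big\rangle\D\tilde W_k+\frac12\sum_k\int_0^t\big\langle f_{[\sigma]},(L_k^2\psi)\circ\tilde\vp_{[\sigma]\sigma}\big\rangle\D\sigma .
\]
The integrands are adapted and bounded by a deterministic constant. Since $f$ is weakly continuous in $L^1$, they converge to $\langle f_\sigma,L_k\psi\rangle$ and $\langle f_\sigma,L_k^2\psi\rangle$. Dominated convergence and It\^o's isometry give \eqref{ito}.
\end{proof}

\begin{Remark}
These solutions are limits of a splitting scheme. For space-dependent $Q_k$ we do not assert that they are also limits of Wong--Zakai approximations, as is shown for constant fields in \cite{BFHZ}.
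\end{Remark}

\end{document}
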